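\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta}

\begin{document}

\title[Stable solutions of a biharmonic problem]{A short proof of a Liouville theorem for stable solutions of a biharmonic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajlaoui, Harrabi and Ye proved that $\D^2u=u^p$, $p>1$, has no positive stable solution in $\R^N$ when $N<2+2x_0$, where $x_0>5$ is the largest root of an explicit quartic. We give a short, self-contained proof. The Hardy inequality generated by the solution itself provides the missing integrability of $\D u$, so that one application of H\"older's inequality finishes the argument. No energy estimate, pointwise comparison, sign of $\D u$, iteration or monotonicity formula is needed. The proof also applies in the half space.
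\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$. We study classical, that is $C^4$, solutions of
\begin{equation}\label{eq}
\D^2u=u^p,\quad u>0\quad\mbox{in }\R^N.
\end{equation}
Such a solution is called stable when
\begin{equation}\label{stab}
p\int_{\R^N}u^{p-1}\varphi^2\,dx\le\int_{\R^N}|\D\varphi|^2\,dx,\quad\forall\;\varphi\in H^2(\R^N).
\end{equation}
Our purpose is to give a simple proof of the following result of Hajlaoui, Harrabi and Ye \cite[Theorem 1.1]{HHY}. It is stated there for $N\ge5$, a restriction we shall not need.

\begin{thm}\label{main}
Let $p>1$ and let $x_0$ denote the largest real root of
\[
H(x)=x^4-\frac{32p(p+1)}{(p-1)^2}x^2+\frac{32p(p+1)(p+3)}{(p-1)^3}x-\frac{64p(p+1)^2}{(p-1)^4}.
\]
If $N<2+2x_0$, then no classical solution of \eqref{eq} is stable. Furthermore $x_0>5$, so this applies to every $p>1$ when $N\le12$.
\end{thm}

For the second order equation $-\D u=|u|^{p-1}u$, Farina \cite{F} obtained the sharp Liouville theorem by a direct argument. Testing the stability with a power of $u$ bounds a higher power of $u$ by a lower one, and H\"older's inequality concludes.

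For \eqref{eq}, Wei and Ye \cite{WY} treated $N\le8$ by working with the system
\begin{equation}\label{sys}
-\D u=v,\qquad-\D v=u^p.
\end{equation}
Cowan \cite{C} reached $N\le10$ using a second order form of stability, see \eqref{sqrt} below. Here Farina's argument meets an obstacle. Testing with a power of $v$ controls $u^{\frac{p-1}{2}}v^s$, while the cut-off error involves $v^s$, and the first quantity does not absorb the second. In \cite{C,HHY} this is overcome by a bootstrap based on $L^1$ elliptic regularity. The bootstrap starts from a fourth order energy estimate and uses Souplet's inequality $v\ge\sqrt{2/(p+1)}\,u^{\frac{p+1}{2}}$ from \cite{S}, which must itself be established for unbounded solutions.

D\'avila, Dupaigne, Wang and Wei \cite{DDWW} later found the optimal range of $(N,p)$, even for sign-changing solutions, through a monotonicity formula and a blow-down analysis. Their range is larger than that of Theorem \ref{main}, and we do not recover it. For related theorems on Lane--Emden systems, see \cite{HHM,DGH,HZ}.

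We show that Farina's direct argument does work for \eqref{eq}. Let $v_+=\max(v,0)$ and let $B_R$ be the ball of radius $R$ centered at the origin.

\begin{prop}\label{est}
Let $u$ be a classical stable solution of \eqref{eq}, $v=-\D u$, and
\[
Z=\max\Big(u^{\frac{p-1}{2}},\;v_+^{\frac{p-1}{p+1}}\Big).
\]
If $\frac{2(p+1)}{p-1}<t<x_0$, there is $C=C(N,p,t)$ such that
\begin{equation}\label{decay}
\int_{B_R}Z^{t+1}\,dx\le CR^{N-2-2t},\quad\forall\;R>0.
\end{equation}
\end{prop}

The same proof gives the half space result \cite[Theorem 1.3]{HHY}. In this setting a classical solution is $C^4$ up to the boundary, and stability means \eqref{stab} on $\R^N_+$ for all $\varphi\in H^2(\R^N_+)\cap H^1_0(\R^N_+)$.

\begin{thm}\label{half}
If $p>1$ and $N<2+2x_0$, then $\D^2u=u^p$ has no positive classical stable solution in $\R^N_+$ with $u=\D u=0$ on $\partial\R^N_+$.
\end{thm}

For the Lane--Emden system in a half space, with stability defined through the linearized system, nonexistence in every dimension is the subject of the recent preprint \cite{CHZ}.

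The idea behind Proposition \ref{est} is the following. Stability says that the potential $u^{\frac{p-1}{2}}$ satisfies a Hardy inequality. Since $u>0$, the potential $v/u=-\D u/u$ satisfies one as well, for free. Where $v>0$, at least one of these two potentials is no smaller than $v^{\frac{p-1}{p+1}}$. Together they yield a higher power of $v_+$, which absorbs the cut-off error.

To our knowledge this use of $v/u$ is new. The other ingredients are known, and are proved below for completeness. Inequality \eqref{sqrt} is due to Cowan and Ghoussoub \cite{CG} and to Dupaigne, Farina and Sirakov \cite{DFS}. The two test functions and the condition on their exponents are those of \cite{HHY}. Dupaigne, Ghergu, Goubet and Warnault \cite{DGGW} had used a pair of test functions to avoid a pointwise comparison for $\D^2u=e^u$. The Hardy inequality for a positive function is classical, and is applied in \cite[Lemma 3]{C} to solutions of the linearized system. The last step is that of \cite{F}.

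Section 2 contains three elementary lemmas. Proposition \ref{est} and the two theorems are proved in Section 3.

\section{Preliminaries}

Integrals are taken over $\R^N$ unless otherwise indicated. We write
\[
m=\frac4{p-1},\qquad\kappa(k)=\frac{k^2}{4(k-1)}\quad\mbox{for }k>1.
\]
We begin with the two Hardy inequalities. The first is an instance of the L\"owner--Heinz theorem, and we use the spectral radius argument of Pedersen \cite{P}.

\begin{lem}\label{hardy}
Let $u$ be a classical stable solution of \eqref{eq} and $v=-\D u$. For all $\varphi\in C^1_0(\R^N)$,
\begin{align}
\sqrt p\int u^{\frac{p-1}{2}}\varphi^2\,dx&\le\int|\nabla\varphi|^2\,dx,\label{sqrt}\\
\int\frac vu\,\varphi^2\,dx&\le\int|\nabla\varphi|^2\,dx.\label{free}
\end{align}
\end{lem}

\begin{proof}
For $\e>0$, consider on $L^2(\R^N)$ the self-adjoint operator $A=\e-\D$, with domain $H^2(\R^N)$, and the multiplication by $W=\min(\sqrt p\,u^{\frac{p-1}{2}},\e^{-1})$. By \eqref{stab}, $\|W\psi\|_2\le\|\D\psi\|_2\le\|A\psi\|_2$ for $\psi\in H^2(\R^N)$, that is, $\|WA^{-1}\|\le1$. The operator $S=A^{-1/2}WA^{-1/2}$ is bounded and self-adjoint, so for every $n\ge1$,
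\[
\|S\|^{n+1}=\|S^{n+1}\|=\big\|A^{-1/2}(WA^{-1})^nWA^{-1/2}\big\|\le\e^{-2}.
\]
Hence $\|S\|\le1$, and
\[
\int W\varphi^2\,dx=\langle SA^{1/2}\varphi,A^{1/2}\varphi\rangle\le\|A^{1/2}\varphi\|_2^2=\int\big(|\nabla\varphi|^2+\e\varphi^2\big)\,dx.
\]
Letting $\e\to0$ gives \eqref{sqrt}. For \eqref{free}, integrate by parts:
\[
\int\frac vu\,\varphi^2\,dx=\int\nabla u\cdot\nabla\frac{\varphi^2}{u}\,dx=\int|\nabla\varphi|^2\,dx-\int\Big|\nabla\varphi-\frac\varphi u\nabla u\Big|^2dx.\qedhere
\]
\end{proof}

Next comes the usual Caccioppoli inequality.

\begin{lem}\label{cacc}
If $z\in C^2(\R^N)$, $\phi\in C^2_0(\R^N)$ and $k>2$, then $z_+^{k/2}\phi\in C_0^1(\R^N)$ and
\[
\int\big|\nabla(z_+^{k/2}\phi)\big|^2dx\le\kappa(k)\int(-\D z)z_+^{k-1}\phi^2\,dx+\int z_+^k\big(|\nabla\phi|^2+|\D(\phi^2)|\big)\,dx.
\]
\end{lem}

\begin{proof}
As $k>2$, the functions $z_+^{k/2}$, $z_+^{k-1}$ and $z_+^k$ are $C^1$. Expanding both sides shows that
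\[
\big|\nabla(z_+^{k/2}\phi)\big|^2=\kappa(k)\nabla z\cdot\nabla(z_+^{k-1}\phi^2)+z_+^k|\nabla\phi|^2+\frac{k-2}{4(k-1)}\nabla(z_+^k)\cdot\nabla(\phi^2).
\]
Integrate the first and last terms on the right by parts, and note that $0<\frac{k-2}{4(k-1)}<1$.
\end{proof}

The last lemma contains all we need about $H$. Observe that $m+2=\frac{2(p+1)}{p-1}$.

\begin{lem}\label{root}
We have $x_0>\max(m+2,5)$, and
\[
G(t):=\kappa\Big(\frac{2t}{m}\Big)\kappa\Big(\frac{2t}{m+2}\Big)<p\quad\mbox{for }m+2\le t<x_0.
\]
\end{lem}

\begin{proof}
In terms of $m$,
\begin{align*}
H(t)&=t^4-(m+2)(m+4)(2t-m)(2t-m-2),\\
G(t)&=\frac{t^4}{m(m+2)(2t-m)(2t-m-2)}.
\end{align*}
Since $pm=m+4$, $H$ and $G-p$ have the same sign on $[m+2,\infty)$. As $\kappa$ is strictly increasing and unbounded on $[2,\infty)$, so is $G$ on $[m+2,\infty)$. Moreover
\[
G(m+2)=\kappa(p+1)\kappa(2)=\frac{(p+1)^2}{4p}<p.
\]
Thus $H$ has exactly one root in $(m+2,\infty)$, which must be $x_0$, and $G<p$ on $[m+2,x_0)$.

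If $m\ge3$, this already gives $x_0>5$. If $0<m<3$, then $(m+2)(10-m)>20$ and $(m+4)(8-m)>32$. Hence $H(5)<625-640<0$, and again $x_0>5$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{half}}

\begin{proof}[Proof of Proposition \ref{est}]
Set
\[
a=\frac{2t}{m},\qquad s=\frac{2t}{m+2},\qquad V=u^{\frac{p-1}{2}},\qquad U=u^{\frac{p+1}{2}}.
\]
Then $a>s>2$, and
\[
u^a=U^s,\qquad u^{a-1}=VU^{s-1},\qquad u^p=VU,\qquad Z^t=\max(u^a,v_+^s).
\]
Given $\phi\in C_0^2(\R^N)$, define $f=u^{a/2}\phi$, $g=v_+^{s/2}\phi$ and
\[
I=\int|\nabla f|^2\,dx,\qquad J=\int|\nabla g|^2\,dx,\qquad E=\int Z^t\big(|\nabla\phi|^2+|\D(\phi^2)|\big)\,dx.
\]
Constants $C$ depend only on $N$, $p$ and $t$.

\smallskip
\noindent\emph{Step 1: $I+J\le CE$.} By Lemma \ref{cacc}, \eqref{sys} and $v\le v_+$,
\[
I\le\kappa(a)\int VU^{s-1}v_+\,\phi^2\,dx+E,\qquad J\le\kappa(s)\int VUv_+^{s-1}\phi^2\,dx+E.
\]
Let $\lambda=\sqrt{\kappa(s)/\kappa(a)}$ and $\mu=\sqrt{\kappa(a)\kappa(s)}$, so that $\kappa(a)\lambda=\kappa(s)/\lambda=\mu$. For $X,Y\ge0$ we have $X^{s-1}Y+XY^{s-1}\le X^s+Y^s$, because $(X^{s-1}-Y^{s-1})(X-Y)\ge0$. Using this with $X=\lambda U$, $Y=v_+$, and then \eqref{sqrt}, we get
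\begin{align*}
\lambda^sI+J&\le\mu\int V\big[(\lambda U)^{s-1}v_++\lambda Uv_+^{s-1}\big]\phi^2\,dx+CE\\
&\le\mu\int V\big(\lambda^sf^2+g^2\big)\,dx+CE\\
&\le\frac{\mu}{\sqrt p}\,(\lambda^sI+J)+CE.
\end{align*}
By Lemma \ref{root}, $\mu^2=G(t)<p$, and Step 1 follows.

\smallskip
\noindent\emph{Step 2: gain of one power of $Z$.} We claim that
\begin{equation}\label{point}
Z^{t+1}\le Vu^a+\frac vu\,v_+^s\quad\mbox{in }\R^N.
\end{equation}
Both terms on the right are nonnegative. At a point where $Z=V$, the first one equals $Z^{t+1}$. At any other point, $v=Z^{\frac{m+2}{2}}$ and $u\le Z^{\frac m2}$, so $v/u\ge Z$ and $v_+^s=Z^t$. This proves \eqref{point}.

Multiply \eqref{point} by $\phi^2$, and apply \eqref{sqrt} to $f$ and \eqref{free} to $g$. With Step 1, this gives
\begin{equation}\label{gain}
\int Z^{t+1}\phi^2\,dx\le\int Vf^2\,dx+\int\frac vu\,g^2\,dx\le I+J\le CE.
\end{equation}

\smallskip
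\noindent\emph{Step 3: choice of $\phi$.} Take $\eta\in C_0^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ in $B_R$ and $|\nabla\eta|^2+|\D\eta|\le CR^{-2}$. For $\phi=\eta^{t+1}$ we have $|\nabla\phi|^2+|\D(\phi^2)|\le CR^{-2}\eta^{2t}$. Put $h=Z\eta^2$, which is continuous and supported in $B_{2R}$. By \eqref{gain} and H\"older's inequality,
\[
\int h^{t+1}\,dx\le\frac{C}{R^2}\int h^t\,dx\le CR^{\frac{N}{t+1}-2}\Big(\int h^{t+1}\,dx\Big)^{\frac{t}{t+1}}.
\]
Therefore $\int h^{t+1}\,dx\le CR^{N-2-2t}$. Since $h=Z$ in $B_R$, we obtain \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N<2+2x_0$ and that $u$ is a classical stable solution. By Lemma \ref{root}, we can choose $t\in(m+2,x_0)$ with $N<2+2t$. Letting $R\to\infty$ in \eqref{decay} gives $Z\equiv0$, contradicting $u>0$. The inequality $x_0>5$ is part of Lemma \ref{root}, and it implies $2+2x_0>12$.
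\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
We repeat the argument with all integrals taken over $\R^N_+$ and the same cut-off function. As $u=v=0$ on the boundary, $f$ and $g$ vanish there and belong to $H^1_0(\R^N_+)$. Three points need checking.

First, the proof of \eqref{sqrt} holds for $\varphi\in H_0^1(\R^N_+)$ if $A=\e-\D$ is given the Dirichlet condition. Indeed, $A$ then has domain $H^2(\R^N_+)\cap H^1_0(\R^N_+)$, and $A^{1/2}$ has domain $H^1_0(\R^N_+)$.

Second, \eqref{free} is needed only for $\varphi=g$. Its proof, with $u+\delta$ in place of $u$, gives
\[
\int_{\R^N_+}\frac{v}{u+\delta}\,g^2\,dx\le\int_{\R^N_+}|\nabla g|^2\,dx,\quad\forall\;\delta>0.
\]
Since $vg^2\ge0$, we may let $\delta\to0$ by monotone convergence.

Third, the boundary terms in Lemma \ref{cacc} contain a factor $z_+^{k-1}$ or $z_+^k$, so they vanish for $z=u$ and $z=v$.

Hence \eqref{decay} holds on $B_R\cap\R^N_+$, and we conclude as for Theorem \ref{main}.
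\end{proof}

\end{document}
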